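\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\II{\mathcal{I}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rank two sheaves with maximal third Chern character via free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schmidt's theorem on semistable rank two sheaves on $\P^3$ with maximal third Chern character. It covers the sharp bounds and all the moduli spaces in that theorem. One estimate on a plane section yields the bounds. Apart from two small cases, equality forces a free resolution of length one, whose shape is dictated by a determinant of degree at most two. The moduli spaces, including the blow up of $\Gr(3,10)$, are then read off from row and column operations.
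\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A moduli space of sheaves on $\P^3$ typically has several components, and there is little hope of describing it completely. Rank two sheaves whose third Chern character is as large as possible are an exception. The purpose of this article is to explain this by elementary means: such a sheaf is the cokernel of a very small matrix.

Write $M(v)$ for the moduli scheme of Gieseker-semistable sheaves on $\P^3$ with Chern character $v$. We reprove the following result of Schmidt.

\begin{thm}[{\cite[Theorem 1.1]{Sch20}}]
\label{thm:main}
Suppose that $E$ is a Gieseker-semistable sheaf on $\P^3$ with $\ch(E) = (2,c,d,e)$.
\begin{enumerate}
\item For $c = -1$ one has $d \leq -\tfrac12$.
  \begin{enumerate}
  \item For $d = -\tfrac12$ one has $e \leq \tfrac56$, and $M(2,-1,-\tfrac12,\tfrac56) \cong \P^3$.
  \item For $d \leq -\tfrac32$ one has $e \leq \tfrac{d^2}{2} - d + \tfrac{5}{24}$. The moduli space for the maximal value of $e$ is a locally trivial bundle over $\P^3$ with fiber $\Gr\bigl(2,\binom{5/2-d}{2}\bigr)$.
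  \end{enumerate}
\item For $c = 0$ one has $d \leq 0$.
  \begin{enumerate}
  \item For $d = 0$ one has $e \leq 0$, with equality only for $E \cong \OO^{\oplus 2}$.
  \item For $d = -1$ one has $e \leq 0$, and $M(2,0,-1,0) \cong \P^5$.
  \item For $d = -2$ one has $e \leq 2$.
  \item For $d = -3$ one has $e \leq 4$, and $M(2,0,-3,4)$ is obtained from $\Gr(3,10)$ by blowing up a smooth subvariety isomorphic to $\P^3 \times \P^3$.
  \item For $d \leq -4$ one has $e \leq \tfrac{d^2}{2} + \tfrac d2 + 1$. The moduli space for the maximal value of $e$ is a $\P^{d(d-2)-1}$-bundle over $\P^3 \times \P^3$.
  \end{enumerate}
\end{enumerate}
\end{thm}

For stable reflexive sheaves the general bounds are due to Hartshorne \cite[Theorem 8.2]{Har80}, and the extremal sheaves were studied in \cite[Section 9]{Har80}, \cite{Cha83}, and \cite{Oko83}. Okonek and Spindler \cite{OS84, OS85} extended the bounds to torsion-free sheaves and determined the moduli spaces for $c_2 \geq 6$. Schmidt obtained the full statement by wall-crossing in the derived category, and later treated ranks up to four in the same way \cite{Sch21}. For the space $M(2,0,-2,2)$, whose structure is not part of the theorem, see \cite{MT94}.

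\subsection{Ingredients}

The proof has three steps.

First, we bound $h^2(E(-1))$ by the sum of a sequence that decreases strictly until it reaches zero. The idea is classical. Lemma \ref{lem:decrease} is a variant of an argument of Mumford \cite[Lecture 14]{Mum66} and of Hartshorne's results on submodules of $H^1_*$ on a plane \cite[Section 5]{Har80}. In substance it is the connectedness of the negative part of the spectrum \cite{BE78, Har80, OS84}, which Almeida, Jardim, and Oliveira recently used to produce sections of $E(1)$ when $c = -1$ \cite[Section 3.1]{AJO26}. We prove what we need directly. A dichotomy according to whether $H^1(E(-1))$ vanishes handles both values of $c$ at once, without any theorem on the stability of plane sections.

Second, outside of two small cases, equality in the estimate gives $H^1_*(E) = 0$ and $h^0(E(1)) \geq c + 3$. Deleting two rows from the minimal presentation of $E$ then leaves a square matrix whose determinant has degree $c + 2$. This determines the resolution. The resolutions we find are equivalent to the exact sequences in \cite[Theorem 3.1]{Sch20}.

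Third, the space of matrices maps smoothly onto $M(v)$, for the same reason as in Ellingsrud's work on Cohen--Macaulay subschemes of codimension two \cite{Ell75}. It therefore suffices to classify the matrices as a set. The resulting parameter spaces and the embedding of $\P^3 \times \P^3$ in $\Gr(3,10)$ are those of \cite{Sch20}. The blow up comes from differentiating the single formula \eqref{eq:q}.

Thus we need no tilt or Bridgeland stability, no generalized Bogomolov inequality, no induction on the discriminant, no universal families of extensions, and no criterion for recognizing blow ups. Nor do we use unstable planes, the Serre correspondence, or previously known bounds on Chern classes. The textbook results on which the proof rests are stated in Section \ref{sec:prelim}.

\subsection*{Notation}

\begin{center}
\begin{tabular}{r l}
$S = \bigoplus_k S_k$ & homogeneous coordinate ring of $\P^3$ over $\C$ \\
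$\Omega$ & cotangent bundle of $\P^3$ \\
$H^i_*(E)$ & the graded $S$-module $\bigoplus_{j \in \Z} H^i(E(j))$ \\
$E_H$, $E_L$ & restrictions of $E$ to a plane $H$ and a line $L$ \\
$\P(V)$, $\Gr(k,V)$ & spaces of lines and of $k$-dimensional subspaces in $V$
\end{tabular}
\end{center}

\section{Preliminaries}
\label{sec:prelim}

Throughout, $E$ is a coherent sheaf on $\P^3$ with $\ch(E) = (2,c,d,e)$ and $c \in \{-1,0\}$. We put
\[
n := c_2(E) = \frac{c^2}{2} - d \in \Z.
\]
The Riemann--Roch theorem gives
\begin{equation}
\label{eq:RR}
\chi(E(-1)) = e + d + \frac c3, \qquad \chi(E(j)) - \chi(E(j-1)) = (j+1)(j+2+c) - n.
\end{equation}

\subsection{Stability in rank two}

A torsion-free sheaf of rank one has the form $\II_Z(k)$ with $\dim Z \leq 1$. Its second Chern character is $\tfrac{k^2}{2} - \deg Z$, where $\deg Z$ is the degree of the one-dimensional part of $Z$. Finite schemes are allowed to be empty.

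The sheaf $E$ is \emph{(semi)stable} in the sense of Gieseker if it is torsion-free and
\[
(\ch_1(I), \ch_2(I), \ch_3(I)) < (\leq) \ \tfrac12 (c,d,e)
\]
in the lexicographic order for all subsheaves $I \subset E$ of rank one. It is enough to test those $I$ with $E/I$ torsion-free. The sheaf $E$ is \emph{slope-semistable} if it is torsion-free and all such $I$ satisfy $c_1(I) \leq c/2$, or equivalently $c_1(I) \leq c$. Passing to quotients, we see that for torsion-free $E$
\begin{equation}
\label{eq:slope}
E \text{ is slope-semistable} \iff \Hom(E, \OO(-1)) = 0.
\end{equation}
Semistable sheaves are slope-semistable. For $c = -1$, slope-semistable sheaves are stable.

\subsection{Resolutions of length one}
\label{subsec:res}

We use three standard facts. The first two follow from the Auslander--Buchsbaum formula, and the third is the uniqueness of minimal free resolutions; see \cite[Chapters 19 and 20]{Eis95}. A map between direct sums of line bundles is \emph{minimal} if its matrix has no non-zero constant entry.

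\begin{enumerate}
\item[(R1)] The cokernel of an injective map of vector bundles on $\P^3$ is torsion-free if and only if the map drops rank only in codimension at least two. For a matrix of forms this means that the maximal minors have no common factor.
\item[(R2)] If $E$ is torsion-free and $H^1_*(E) = 0$, then the module $H^0_*(E)$ has depth at least three. Its minimal free resolution gives an exact sequence $0 \to B \to A \to E \to 0$, where $B \to A$ is a minimal map of sums of line bundles.
\item[(R3)] Such a sequence is determined by $E$ up to isomorphism. In particular, two injective minimal maps $B \to A$ have isomorphic cokernels if and only if they lie in the same orbit of $\Aut(A) \times \Aut(B)$.
\end{enumerate}

\subsection{Three classical theorems}

\begin{thm}[{Grauert--M\"ulich, see \cite{Mar81} or \cite[Section 3.1]{HL10}}]
\label{thm:GM}
If $E$ is slope-semistable and $L$ is a general line, then $E$ is locally free along $L$ and $E_L \cong \OO_L \oplus \OO_L(c)$.
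\end{thm}

The next theorem is needed only for $(c,d) = (0,-1)$.

\begin{thm}[\cite{Bei78}]
\label{thm:beilinson}
For every coherent sheaf $F$ on $\P^3$ there is a spectral sequence with first page $H^q(F(p)) \otimes \Omega^{-p}(-p)$, $-3 \leq p \leq 0$, which converges to $F$ in degree $p + q = 0$ and to zero in all other degrees.
\end{thm}

\begin{thm}[{\cite[Proposition 2.3.1, Theorem 4.3.4, Corollary 4.5.2]{HL10}}]
\label{thm:moduli}
Stability is open in flat families. The closed points of the projective scheme $M(v)$ are the S-equivalence classes of semistable sheaves, and every flat family of such sheaves induces a morphism to $M(v)$. At a stable sheaf $E$ the tangent space is $\Ext^1(E,E)$, and the differential of this morphism is the Kodaira--Spencer map.
\end{thm}

\section{Classifying the sheaves with maximal third Chern character}

The following theorem contains all the inequalities in Theorem \ref{thm:main}.

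\begin{thm}
\label{thm:resolutions}
Let $E$ be semistable.
\begin{enumerate}
\item If $c = -1$, then $n \geq 1$ and $e \leq \tfrac{d^2}{2} - d + \tfrac{5}{24}$. Equality implies that there is an exact sequence
\begin{equation}
\label{eq:res_odd}
0 \to \OO(-n-1) \to \OO(-1)^{\oplus 2} \oplus \OO(-n) \to E \to 0.
\end{equation}
\item If $c = 0$, then $n \geq 0$.
  \begin{enumerate}
  \item If $n = 0$, then $e \leq 0$. Equality implies $E \cong \OO^{\oplus 2}$.
  \item If $n = 1$, then $e \leq 0$. Equality implies that there is an exact sequence
  \begin{equation}
  \label{eq:res_one}
  0 \to \OO(-1) \to \Omega(1) \to E \to 0.
  \end{equation}
  \item If $n \geq 2$, then $e \leq \tfrac{d^2}{2} + \tfrac d2 + 1$. Equality implies that there is an exact sequence
  \begin{equation}
  \label{eq:res_even}
  0 \to \OO(-2) \oplus \OO(-n) \to \OO(-1)^{\oplus 3} \oplus \OO(1-n) \to E \to 0.
  \end{equation}
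  \end{enumerate}
\end{enumerate}
\end{thm}

Set $m := n - 2 - c$. By \eqref{eq:RR}, the bounds on $e$ in (1) and (2c) are both equivalent to
\begin{equation}
\label{eq:bound}
\chi(E(-1)) \leq \frac{m(m+1)}{2}.
\end{equation}
We begin by reducing to sheaves with the following property:
\begin{equation}
\label{eq:star}
E \text{ is slope-semistable, and } H^1(E(j)) = 0 \text{ for } j \ll 0. \tag{$*$}
\end{equation}

\begin{lem}
\label{lem:enlarge}
Every semistable $E$ is contained in a sheaf $E'$ satisfying \eqref{eq:star} such that $E'/E$ has finite length. If $H^0(E') \neq 0$, then $c = 0$ and $n \leq 0$.
\end{lem}

\begin{proof}
Let $E'/E$ be the largest subsheaf of finite length in $E^{\vee\vee}/E$. Then $E'$ is slope-semistable, and $H^0((E^{\vee\vee}/E')(j)) = 0$ for $j \ll 0$. The reflexive sheaf $E^{\vee\vee}$ has depth at least two at all closed points, so Serre duality gives $H^1(E^{\vee\vee}(j)) = 0$ for $j \ll 0$. This proves \eqref{eq:star}. A non-zero section $\OO \subset E'$ meets $E$ in the ideal sheaf of a finite scheme. As $E$ is semistable, this forces $c = 0$ and $d \geq 0$.
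\end{proof}

In the next four lemmas we assume that $E$ satisfies \eqref{eq:star}. Fix a line $L$ as in Theorem \ref{thm:GM}, any plane $H \supset L$, and a linear form $y$ that cuts out $L$ in $H$. Since $E$ is torsion-free, and locally free along $L$, we have exact sequences
\[
0 \to E(-1) \to E \to E_H \to 0, \qquad 0 \to E_H(-1) \xrightarrow{\ y\ } E_H \to E_L \to 0.
\]
Put $R := H^1_*(E_H)$. The second sequence gives exact sequences
\begin{equation}
\label{eq:line}
H^0(E_L(j)) \xrightarrow{\ \delta\ } R_{j-1} \xrightarrow{\ y\ } R_j \to H^1(E_L(j)),
\end{equation}
where $\delta$ is $S$-linear. Hence $y \colon R_{j-1} \to R_j$ is injective for $j < 0$ and surjective for $j \geq 0$.

\begin{lem}
\label{lem:vanishing}
We have $H^0(E(j)) = H^0(E_H(j)) = 0$ for $j < 0$, $H^2(E_H(j)) = 0$ for $j \geq -2-c$, and $H^3(E(j)) = 0$ for $j \geq -3-c$. Moreover, $\dim R_{-1} = n$. In particular, $n \geq 0$.
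\end{lem}

\begin{proof}
Slope-semistability gives $H^0(E(j)) = 0$ for $j < 0$. By \eqref{eq:star} we get $H^0(E_H(j)) = 0$ for $j \ll 0$. This extends to all $j < 0$, because $H^0(E_L(j)) = 0$ in that range. As $H^1(E_L(j)) = 0$ for $j \geq -1-c$, the other two vanishings follow in turn from Serre vanishing by descending induction on $j$. Finally, $\dim R_{-1} = -\chi(E_H(-1)) = n$ by \eqref{eq:RR}.
\end{proof}

\begin{lem}
\label{lem:decrease}
Let $N \subset R$ be a graded submodule, and let $a_j := \dim R_j/N_j$. Then $a_j \leq a_{j-1}$ for $j \geq 0$. For $j \geq -c$ the inequality is strict unless $a_{j-1} = 0$.
\end{lem}

\begin{proof}
Put $P := N_{j-1}$. For $j \geq 0$ the map $y \colon R_{j-1}/P \to R_j/N_j$ is surjective. Suppose that it is bijective for some $j \geq -c$. Then $\delta H^0(E_L(j)) \subset P$ and $N_j = yP$. The latter gives $S_1 P = yP$, and so $S_k P = y^k P$ for all $k \geq 0$. Both summands of $E_L(j)$ have non-negative degree. Therefore, by \eqref{eq:line}, the kernel of $y$ on $R_{j-1+k}$ is
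\[
\delta H^0(E_L(j+k)) = S_k \cdot \delta H^0(E_L(j)) \subset y^k P.
\]
It follows that all the maps
\[
R_{j-1}/P \xrightarrow{\ y\ } R_j/yP \xrightarrow{\ y\ } R_{j+1}/y^2P \xrightarrow{\ y\ } \cdots
\]
are injective. Since $R$ vanishes in large degrees, $a_{j-1} = 0$.
\end{proof}

From now on $N$ is the image of $H^1_*(E) \to R$. Then $R_j/N_j$ is the kernel of $H^2(E(j-1)) \to H^2(E(j))$, and Serre vanishing gives
\begin{equation}
\label{eq:sum}
h^2(E(k)) \leq \sum_{j > k} a_j.
\end{equation}

\begin{lem}
\label{lem:estimate}
Assume $H^0(E) = 0$.
\begin{enumerate}
\item If $H^1(E(-1)) = 0$, then $\dim R_0 = m$.
\item If $H^1(E(-1)) \neq 0$, then $a_{-1} \leq n - 1$.
\end{enumerate}
In both cases $n \geq 1$, we have $a_j \leq \max(m-j, 0)$ for all $j \geq 0$, and \eqref{eq:bound} holds.
\end{lem}

\begin{proof}
In case (1) we have $H^0(E_H) = 0$, so $\dim R_0 = -\chi(E_H) = m$. In case (2), let $i \leq -1$ be minimal with $H^1(E(i)) \neq 0$. This group injects into $R_i$, so $N_i \neq 0$. Multiplication by $y^{-1-i}$ embeds $N_i$ into $N_{-1}$. Hence $a_{-1} < \dim R_{-1} = n$.

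Either conclusion implies $n \geq 1$, and thus $m \geq -1$. Either one also implies $a_0 \leq \max(m,0)$. Indeed, in case (2) Lemma \ref{lem:decrease} gives $a_0 \leq n - 1$ for $c = -1$ and $a_0 \leq \max(n-2,0)$ for $c = 0$. The same lemma now yields $a_j \leq \max(m-j,0)$ for all $j \geq 0$. By Lemma \ref{lem:vanishing} and \eqref{eq:sum},
\begin{equation}
\label{eq:chain}
\chi(E(-1)) + h^1(E(-1)) = h^2(E(-1)) \leq \sum_{j \geq 0} a_j \leq \frac{m(m+1)}{2}.
\end{equation}
This proves \eqref{eq:bound}.
\end{proof}

\begin{lem}
\label{lem:equality}
If $H^0(E) = 0$ and equality holds in \eqref{eq:bound}, then $H^1_*(E) = 0$ and $h^0(E(1)) \geq c + 3$.
\end{lem}

\begin{proof}
By \eqref{eq:chain} we have $H^1(E(-1)) = 0$ and $a_j = \max(m-j,0)$ for all $j \geq 0$. Then $\dim R_0 = m$, and Lemma \ref{lem:decrease} for the zero submodule gives $\dim R_j \leq \max(m-j,0) = a_j$. So $N_j = 0$ for $j \geq 0$. This means that $H^1(E(j-1)) \to H^1(E(j))$ is surjective for $j \geq 0$. For $j < 0$ this map is injective by Lemma \ref{lem:vanishing}. Thus $H^1(E(-1)) = 0$ implies $H^1_*(E) = 0$. Finally,
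\[
h^0(E(1)) = h^0(E_H(1)) = \chi(E_H(1)) + \dim R_1 \geq (2c + 6 - n) + (m - 1) = c + 3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolutions}]
Take $E \subset E'$ as in Lemma \ref{lem:enlarge}. The sheaf $E'$ has the same invariants $c$ and $n$, and $\ch_3(E') = e + \operatorname{length}(E'/E)$. Lemma \ref{lem:vanishing} gives $n \geq 0$. So either $c = n = 0$, or $H^0(E') = 0$ and then $n \geq 1$ by Lemma \ref{lem:estimate}. It suffices to prove the bounds on $e$ for $E'$, and if $E$ attains the bound, then $E = E'$. We may therefore assume that $E$ satisfies \eqref{eq:star}, that $H^0(E) = 0$ when $n \geq 1$, and that $E$ is semistable when we discuss equality.

\smallskip
\emph{The case $(c,n) = (0,0)$.} Here $R_j = 0$ for $j \geq -1$, so $H^2(E(-1)) = H^2(E) = 0$ by \eqref{eq:sum}. Hence $e = \chi(E(-1)) \leq 0$. If $e = 0$, then $h^0(E) \geq \chi(E) = 2$. By Lemma \ref{lem:vanishing}, $H^0(E)$ injects into $H^0(E_L) = H^0(\OO_L^{\oplus 2})$. We get a map $\OO^{\oplus 2} \to E$ that is an isomorphism along $L$, and hence injective. It is an isomorphism because the Hilbert polynomials agree.

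\smallskip
\emph{The case $(c,n) = (0,1)$.} Since $m = -1$, we are in case (2) of Lemma \ref{lem:estimate}. Thus $a_j = 0$ for $j \geq -1$, and $H^2(E(j)) = 0$ for $j \geq -2$. We obtain
\[
e - 1 = \chi(E(-1)) = -h^1(E(-1)) \leq -1.
\]
Suppose $e = 0$. For $j = 0,-1,-2,-3$ we have $H^0(E(j)) = H^3(E(j)) = 0$, and $\chi(E(j)) = 0,-1,0,1$ respectively. So $E$ and $E(-2)$ have no cohomology, and $H^1(E(-3)) \subset H^1(E(-2)) = 0$. The only non-zero groups in this range are $H^1(E(-1)) \cong \C$ and $H^2(E(-3)) \cong \C$. As $\Omega^3(3) = \OO(-1)$, Theorem \ref{thm:beilinson} gives \eqref{eq:res_one}.

\smallskip
\emph{All other cases.} The bound was proved in Lemma \ref{lem:estimate}. Assume equality. By Lemma \ref{lem:equality} and (R2) there is a minimal resolution $0 \to B \to A \to E \to 0$. Since $H^0(E) = 0$, a basis of $H^0(E(1))$ is part of a minimal system of generators. So $A$ has at least $c + 3$ summands $\OO(-1)$.

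These summands generate a subsheaf of rank two in $E$. Otherwise they generate some $\II_Z(k)$ with $k \leq c$ and $h^0(\II_Z(k+1)) \geq c + 3 \geq 2$. This forces $k = c = 0$. Then $Z$ lies on three independent planes, so it is finite, and $\II_Z$ destabilizes $E$.

We can thus write $A = \OO(-1)^{\oplus 2} \oplus A'$ with $\OO(-1)^{\oplus 2} \to E$ injective. Then $B \to A'$ is an injective minimal map between bundles of the same rank. Its determinant is a non-zero form of degree $c_1(A') - c_1(B) = c + 2$. A non-zero term in the expansion of the determinant matches the summands in such a way that
\[
A' = \bigoplus_i \OO(-k_i), \qquad B = \bigoplus_i \OO(-k_i - b_i), \qquad b_i \geq 1, \qquad \sum_i b_i = c + 2.
\]
If $c = -1$, then $A' = \OO(-k)$ and $B = \OO(-k-1)$. Here $d = \tfrac12 - k$, so $k = n$.

If $c = 0$, then one of the $k_i$ equals $1$. Either $A' = \OO(-1) \oplus \OO(-k)$ and $B = \OO(-2) \oplus \OO(-k-1)$, or $A' = \OO(-1)$ and $B = \OO(-3)$. Adding the identity map of $\OO(-2)$ turns the second option into the first with $k = 2$. Here $d = -1-k$, so $k = n - 1$.
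\end{proof}

\section{Geometry of the moduli spaces}

It remains to identify the moduli spaces in Theorem \ref{thm:main}. Let $B$ and $A$ be the first two terms of \eqref{eq:res_odd}, \eqref{eq:res_one}, or \eqref{eq:res_even}. The number $\chi(A(-1)) - \chi(B(-1))$ equals $\binom n2$, $-1$, or $\binom{n-1}{2}$ respectively, so $v := \ch(A) - \ch(B)$ is the Chern character attaining the bound. Write $E_\varphi$ for the cokernel of $\varphi \in \Hom(B,A)$. Let
\[
U \subset \Hom(B,A)
\]
be the open set of injective maps with stable cokernel. The next lemma takes care of the scheme structure in all cases.

\begin{lem}
\label{lem:quotient}
Assume that every injective $\varphi$ with semistable cokernel lies in $U$. Let $g \colon U \to X$ be a surjective morphism to a smooth variety such that $g(\varphi) = g(\varphi')$ if and only if $E_\varphi \cong E_{\varphi'}$. Then $M(v) \cong X$.
\end{lem}

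\begin{proof}
The cokernels form a flat family over $U$. The induced morphism $\pi \colon U \to M := M(v)$ is surjective by Theorem \ref{thm:resolutions}. Let $\varphi \in U$ and $E = E_\varphi$. The cokernel of a first order deformation $\varphi + \varepsilon \psi$ is, up to sign, the pushout of $0 \to B \to A \to E \to 0$ along $B \xrightarrow{\psi} A \to E$. So up to sign $d\pi$ is the composition
\[
\Hom(B,A) \to \Hom(B,E) \to \Ext^1(E,E).
\]
We have $\Ext^1(B,B) = \Ext^1(A,A) = \Ext^2(A,B) = 0$. This is clear for sums of line bundles, and follows from the Euler sequence for $A = \Omega(1)$. Hence also $\Ext^1(A,E) = 0$, and both arrows are surjective.

It follows that $M$ is smooth at $E$. Indeed, choose a smooth locally closed subvariety $U' \subset U$ through $\varphi$ whose tangent space maps isomorphically to $\Ext^1(E,E)$, and a surjection $\C[[z_1, \ldots, z_r]] \to \widehat{\OO}_{M,E}$ with $r = \dim \Ext^1(E,E)$. Its composition with $\widehat{\OO}_{M,E} \to \widehat{\OO}_{U',\varphi}$ is a map of power series rings that is bijective on cotangent spaces, hence an isomorphism. So the surjection is injective.

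Thus $M$ is smooth and irreducible, and $\pi$ is smooth and surjective. In particular, $U \times_M U$ is reduced. The two morphisms $U \times_M U \to X$ induced by $g$ agree on closed points, so they are equal. By faithfully flat descent, $g$ factors through a morphism $M \to X$, which is bijective by assumption. A bijective morphism of smooth complex varieties is an isomorphism by Zariski's Main Theorem.
\end{proof}

\subsection{The case $c = -1$}
\label{subsec:odd}

Here $\varphi$ is a column $(f_1, f_2, \ell)$ with $f_1, f_2 \in S_n$ and $\ell \in S_1$. We have
\[
\Hom(E_\varphi, \OO(-1)) = \{ (\alpha_1, \alpha_2, p) \in \C^2 \oplus S_{n-1} : \alpha_1 f_1 + \alpha_2 f_2 + p\ell = 0 \}.
\]
This group vanishes exactly if $\ell \neq 0$ and $f_1, f_2$ are linearly independent in $(S/\ell)_n$. By \eqref{eq:slope} this condition is necessary for semistability. If it holds, then $f_1, f_2, \ell$ have no common factor, and $E_\varphi$ is stable by (R1) and \eqref{eq:slope}. By (R3), isomorphism classes of cokernels correspond to orbits in $U$.

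For $n = 1$ the entries are three independent linear forms, and the orbit is given by their span. Lemma \ref{lem:quotient} yields $M(v) \cong \Gr(3,S_1) \cong \P^3$.

For $n \geq 2$ the group rescales $\ell$, acts by $\GL_2$ on $(f_1,f_2)$, and adds multiples of $\ell$ to the $f_i$. So the orbit is given by the point $[\ell] \in \P(S_1)$ together with the span of $f_1, f_2$ in $(S/\ell)_n$. The spaces $(S/\ell)_n$ form a vector bundle of rank $\binom{n+2}{2} = \binom{5/2-d}{2}$ on $\P(S_1) \cong \P^3$. By Lemma \ref{lem:quotient}, $M(v)$ is its Grassmann bundle of two-dimensional subspaces. This proves Theorem \ref{thm:main}(1).

\subsection{The case $c = 0$, $d = -1$}

A non-zero element $\varphi$ of $\Hom(\OO(-1), \Omega(1)) = \bigwedge^2 S_1 \cong \C^6$ is a skew form. It vanishes along its projectivized kernel, which is empty or a line. So $E_\varphi$ is torsion-free by (R1). The Euler sequence gives $\Ext^i(\Omega(1), \OO(-1)) = 0$ for all $i$. In particular, $E_\varphi$ is slope-semistable by \eqref{eq:slope}.

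If $Z$ is finite, then \eqref{eq:res_one} shows $\Ext^1(\OO_Z, E_\varphi) = 0$. An inclusion $\II_Z \subset E_\varphi$ would therefore extend to $\OO$, which is impossible as $H^0(E_\varphi) = 0$. Hence every rank one subsheaf with $c_1 = 0$ has $\ch_2 \leq -1 < -\tfrac12$. We conclude that $U = \C^6 \setminus \{0\}$.

Since $\Ext^1(\Omega(1), \OO(-1)) = 0$, an isomorphism $E_\varphi \cong E_{\varphi'}$ lifts to an endomorphism of $\Omega(1)$, which must be a non-zero scalar. So the cokernels are isomorphic exactly if $\varphi$ and $\varphi'$ are proportional. Lemma \ref{lem:quotient} gives $M(2,0,-1,0) \cong \P^5$.

\subsection{The general case with $c = 0$}
\label{subsec:even}

Let $n \geq 3$. We write the map in \eqref{eq:res_even} as
\[
\varphi = \begin{pmatrix} u & f \\ t & \ell \end{pmatrix},
\qquad u \in S_1^{\oplus 3}, \quad f \in S_{n-1}^{\oplus 3}, \quad \ell \in S_1, \quad t \in S_{3-n}.
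\]
The entry $t$ is a constant for $n = 3$, and it vanishes for $n \geq 4$.

\begin{lem}
\label{lem:stable}
For $t = 0$ the following are equivalent.
\begin{enumerate}
\item The map $\varphi$ is injective and $E_\varphi$ is semistable.
\item The forms $u_1, u_2, u_3$ are linearly independent, $\ell \neq 0$, and $f \notin S_{n-2} \cdot u + \ell \cdot S_{n-2}^{\oplus 3}$.
\item The map $\varphi$ lies in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u$ and $\ell$ are non-zero, then there is an exact sequence
\[
0 \to F \to E_\varphi \to \OO_V(1-n) \to 0,
\]
where $F$ is the cokernel of $u \colon \OO(-2) \to \OO(-1)^{\oplus 3}$ and $V$ is the plane $\ell = 0$.

Assume (1). Then $u \neq 0$ by injectivity, and $\ell \neq 0$ because $\OO(1-n)$ is not a quotient of $E_\varphi$. If the $u_i$ span a space of dimension one, then $F$ has torsion. If they span a space of dimension two, then $F$ contains the ideal sheaf of a line, which has $\ch_2 = -1 > -\tfrac n2$. If $f \in S_{n-2} \cdot u + \ell \cdot S_{n-2}^{\oplus 3}$, then row and column operations make $f$ zero, and $\OO_V(1-n)$ is a summand of $E_\varphi$. Each of these contradicts semistability, so (2) holds.

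Assume (2). The maximal minors of $\varphi$ are $\ell u_i$ and $u_i f_j - u_j f_i$. So $\varphi$ is injective, and the only possible common factor is $\ell$. In the polynomial ring $S/\ell$ the $u_i$ span a space of dimension at least two, and are therefore coprime. If all $u_i f_j - u_j f_i$ vanished there, then $f$ would be a polynomial multiple of $u$ modulo $\ell$, contrary to (2). Hence $E_\varphi$ is torsion-free by (R1).

Let $I \subset E_\varphi$ have rank one. The sheaf $F$ is stable by Section \ref{subsec:odd}, so $c_1(I \cap F) \leq -1$. Moreover, $I/(I \cap F) \subset \OO_V(1-n)$. Thus $c_1(I) \leq 0$. If $c_1(I) = 0$, then $I \cap F$ and $I/(I \cap F)$ are subsheaves of $\OO(-1)$ and $\OO_V(1-n)$ with quotients of dimension at most one. In that case
\[
\ch_2(I) \leq \ch_2(\OO(-1)) + \ch_2(\OO_V(1-n)) = 1 - n < -\frac n2.
\]
This proves (3), which trivially implies (1).
\end{proof}

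Let $Y := \Gr(3,S_1) \times \P(S_1) \cong \P^3 \times \P^3$. For $(W, [\ell]) \in Y$, multiplication defines a map
\[
(S/\ell)_{n-2} \to \Hom(W, (S/\ell)_{n-1}).
\]
It is injective, because $S/\ell$ is a domain in which $W$ has non-zero image. So the cokernels $\NN_{W,\ell}$ form a vector bundle $\NN$ on $Y$ of rank
\[
3\binom{n+1}{2} - \binom{n}{2} = n(n+2) = d(d-2).
\]
Let $D \subset U$ be the locus $t = 0$. To $\varphi \in D$ we assign the span $W$ of the $u_i$, the point $[\ell]$, and the class $\bar f \in \NN_{W,\ell}$ of the linear map $u_i \mapsto f_i$. The last condition in Lemma \ref{lem:stable}(2) says $\bar f \neq 0$. We therefore obtain a surjective morphism
\[
\gamma \colon D \to \P(\NN).
\]
The group $\Aut(A) \times \Aut(B)$ is generated by the following operations: acting by $\GL_3$ on the first three rows, rescaling the last row or a column, adding a multiple of $u$ to $f$, and adding multiples of $\ell$ to the $f_i$. Its orbits in $D$ are thus exactly the fibers of $\gamma$. By (R3), $\gamma(\varphi) = \gamma(\varphi')$ if and only if $E_\varphi \cong E_{\varphi'}$.

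For $n \geq 4$ we have $D = U$, and Lemma \ref{lem:quotient} gives $M(v) \cong \P(\NN)$. This proves Theorem \ref{thm:main}(2e).

\subsection{The case $c = 0$, $d = -3$}

We keep the notation of Section \ref{subsec:even}, now with $n = 3$. Let $G := \Gr(3,S_2) = \Gr(3,10)$ be the variety of nets of quadrics. The nets with a common factor form the image of
\[
\iota \colon Y \to G, \qquad (W, [\ell]) \mapsto \ell W.
\]

\begin{lem}
\label{lem:normal}
The morphism $\iota$ is a closed embedding, and its normal space at $\ell W$ is $\NN_{W,\ell}$.
\end{lem}

\begin{proof}
The map is injective, since $\ell$ is the greatest common divisor of $\ell W$. Identify the tangent space of $G$ at $\ell W$ with $\Hom(W, S_2/\ell W)$. The image of $d\iota$ consists of the maps $w \mapsto \ell \alpha(w) + \ell' w$ with $\alpha \in \Hom(W,S_1)$ and $\ell' \in S_1$. So the cokernel of $d\iota$ is $\NN_{W,\ell}$. It has dimension $15 = \dim G - \dim Y$, which shows that $d\iota$ is injective. As $Y$ is projective, the claim follows.
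\end{proof}

To a matrix $\varphi$ we attach the three quadrics
\begin{equation}
\label{eq:q}
q := \ell u - t f \in S_2^{\oplus 3}.
\end{equation}
Suppose $t \neq 0$. Cancelling $\OO(-2)$ identifies $E_\varphi$ with the cokernel of $q \colon \OO(-3) \to \OO(-1)^{\oplus 3}$. By (R1) and \eqref{eq:slope}, this cokernel is slope-semistable of rank two exactly if the $q_i$ are independent and have no common factor. This means that they span a point of $G \setminus \iota(Y)$. In that case $E_\varphi$ is even stable. Indeed, if $E_\varphi/I = \II_Z$ with $\dim Z \leq 1$, then $Z$ is cut out by linear forms. Hence $\deg Z \leq 1$ and $\ch_2(I) = -3 + \deg Z < -\tfrac32$. Together with Lemma \ref{lem:stable}, this verifies the first assumption of Lemma \ref{lem:quotient}.

The $q_i$ are also independent on $D$, where $q = \ell u$. Taking their span therefore defines a morphism $g_0 \colon U \to G$, and the preimage of $\iota(Y)$ is $D$ as a set. Differentiating \eqref{eq:q} at a point of $D$, we see that the normal component of $dg_0(\partial/\partial t)$ is
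\[
-\bar f \in \NN_{W,\ell}.
\]
This vector is non-zero by Lemma \ref{lem:stable}. So all local equations of $\iota(Y)$ pull back to multiples of $t$, and one of them pulls back to $t$ times a unit. In other words, the scheme-theoretic preimage of $\iota(Y)$ is the Cartier divisor $D$.

Let $X$ be the blow up of $G$ along $\iota(Y)$. By its universal property, $g_0$ lifts to $g \colon U \to X$. The lift sends $\varphi \in D$ to the normal direction $[\bar f]$ at $\ell W$, which is $\gamma(\varphi)$. By Section \ref{subsec:even}, $g$ thus induces a bijection from the isomorphism classes of the $E_\varphi$ with $t = 0$ to the exceptional divisor. By (R3) applied to $q$, it induces a bijection from the isomorphism classes with $t \neq 0$ to $G \setminus \iota(Y)$. No sheaf is of both kinds, because the minimal resolutions differ. Lemma \ref{lem:quotient} now gives $M(2,0,-3,4) \cong X$. This completes the proof of Theorem \ref{thm:main}. \qed

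\end{document}
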